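\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GL}{\mathcal{GL}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\wt}{\widetilde}
\newcommand{\claim}[2]{\par\smallskip\noindent\textit{Claim #1: #2}\par\smallskip\noindent\textit{Proof of Claim #1.}\ }

\begin{document}

\title[Homeomorphisms and isometries of lamination space]{On the homeomorphisms and the isometries of the space of geodesic laminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the extended mapping class group of an orientable surface is the full homeomorphism group of its space of geodesic laminations, with the Thurston topology, exactly when the surface has complexity at least two. Surfaces of infinite type are included. We then answer a question of Charitos, Papadoperakis and Papadopoulos: an isometry of this space for the Hausdorff metric need not be induced by a homeomorphism of the surface. For closed surfaces, however, every such isometry agrees on the complete laminations with an isometry of the surface. In fact, an arbitrarily small ball of complete laminations determines the hyperbolic surface.
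\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a connected orientable complete hyperbolic surface without boundary, uniformized by a Fuchsian group of the first kind. If $S=S_{g,p}$ has genus $g$ and $p$ punctures, its complexity is $\xi(S)=3g-3+p$. If $S$ has infinite type, we put $\xi(S)=\infty$. We write $\GL(S)$ for the set of non-empty compact geodesic laminations of $S$. It carries the Hausdorff metric $d_H$. It also carries the coarser \emph{Thurston topology}, generated by the sets $\{\lambda:\lambda\cap V\neq\emptyset\}$ with $V$ open in $S$. A homeomorphism $h:S\to S'$ between two such surfaces induces a map $h_*:\GL(S)\to\GL(S')$.

Charitos, Papadoperakis and Papadopoulos \cite{CPP} proved that $h\mapsto h_*$ identifies the extended mapping class group with the homeomorphism group of $\GL(S)$ for the Thurston topology, provided that $2\le\xi(S)<\infty$ and $S\ne S_{1,2}$. They noted that this fails for the Hausdorff topology, and suggested that every \emph{isometry} of $(\GL(S),d_H)$ might still be of the form $h_*$. Our first result gives the exact range of their theorem.

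\begin{theorem}\label{A}
If $2\le \xi(S)\le\infty$, every homeomorphism $\GL(S)\to\GL(S')$ for the Thurston topologies is induced by a homeomorphism $S\to S'$, unique up to isotopy. If $\xi(S)=1$, there are homeomorphisms of $\GL(S)$ which are not induced in this way.
\end{theorem}

Our main results concern isometries. As in \cite{Ham}, a lamination of a closed surface $X$ is \emph{complete} if it is maximal and is a Hausdorff limit of simple closed geodesics. We denote the set of complete laminations by $\K(X)$.

\begin{theorem}\label{B}
Let $X$ and $Y$ be closed orientable hyperbolic surfaces. Every isometry of $(\GL(X),d_H)$ onto $(\GL(Y),d_H)$ coincides on $\K(X)$ with $h_*$ for some isometry $h:X\to Y$.

More generally, assume that the genus of $Y$ is at most that of $X$, and let $U$ be a non-empty open subset of $(\K(X),d_H)$. Then every distance-preserving map $U\to\GL(Y)$ is the restriction of $h_*$ for some isometry $h:X\to Y$.
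\end{theorem}

The conclusion cannot be extended from $\K(X)$ to all laminations, because the question of \cite{CPP} has a negative answer.

\begin{theorem}\label{C}
Assume that $2\le\xi(S)<\infty$ and that $S$ is neither $S_{1,2}$ nor $S_{2,0}$. For a non-empty open set of hyperbolic structures on $S$, the space $(\GL(S),d_H)$ has an isometry which moves only finitely many laminations and which is not induced by any homeomorphism of $S$.
\end{theorem}

By Theorem \ref{B}, a closed surface $X$ is determined up to isometry by the abstract metric space $\GL(X)$. It is even determined by the metric space of its simple closed geodesics, whose completion contains $\K(X)$. In genus at least three, the isometry group of $\GL(X)$ is the semidirect product of $\mathrm{Isom}(X)$ with the normal subgroup fixing $\K(X)$ pointwise, and by Theorem \ref{C} this subgroup can be non-trivial. We do not determine it. We also leave open whether Theorem \ref{B} holds with cusps, and whether Theorem \ref{C} holds for the surfaces it excludes.

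Besides \cite{CPP}, the closest result we know is that of Ohshika and Papadopoulos \cite{OP}, on bijections preserving left Hausdorff convergence for closed surfaces. Unmeasured laminations are treated in \cite{Papa,Ohs}, the two topologies are compared in \cite{Mat}, and the metric $d_H$ is studied in \cite{ZB}. Our proof of Theorem \ref{A}, in \S\ref{s:homeo}, follows the strategy of \cite{CPP}. The use of Dehn twists to detect directions of spiraling, and of elementary moves to control the hyperelliptic involution, appears in \cite{OP}.

The proofs in \cite{CPP,OP} begin by recovering the inclusion relation, and Theorem \ref{B} needs a different approach. In \S\ref{s:isom} we write $d_H$ locally as a function of three leaves and solve the resulting functional equation. This gives an isometry of the hyperbolic plane which takes certain leaves to leaves. In \S\ref{s:B} we show that it conjugates the two Fuchsian groups. Theorem \ref{C} is proved in \S\ref{s:C}.

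\section{Definitions and Preliminaries}

A \emph{curve} is a simple closed geodesic, and a \emph{multicurve} is a finite union of disjoint curves. A lamination is \emph{finite} if it has finitely many leaves, equivalently if its minimal sublaminations are curves. Two laminations are \emph{compatible} if they do not cross. Topological notions refer to $d_H$ unless the Thurston topology is mentioned. We set $\rho(\lambda,\mu)=\max_{x\in\lambda}d(x,\mu)$, so that $d_H(\lambda,\mu)=\max\{\rho(\lambda,\mu),\rho(\mu,\lambda)\}$.

We write $\wt\lambda$ for the preimage of $\lambda$ in the upper half-plane $\HH$, and $(x,y)$ for the geodesic with endpoints $x,y$. A \emph{boundary leaf} of $\wt\lambda$ is a side of a complementary region. We collect some classical facts.

\begin{theorem}\label{facts}
Let $S$ have finite area, with $\xi(S)\ge1$.

{\rm (I) (\cite{CEG,CB})} The space $\GL(S)$ is compact, mapping classes act continuously on it, and finite laminations are dense. Convergence of laminations is equivalent to convergence of the sets of leaves of their lifts.

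{\rm (II) (\cite{CEG,CB})} The closure of a relatively compact simple geodesic is a lamination, and the accumulation set of a half-leaf is a minimal lamination. If $\nu$ is minimal and is not a curve, then $\nu$ is a limit of curves, some of its leaves are isolated on neither side, and only finitely many leaves of $\wt\nu$ share a given endpoint.

{\rm (III) (\cite{BS})} If $S$ is closed, the union of its simple geodesics is nowhere dense.

{\rm (IV) (\cite{FLP,PH})} The pure mapping class group acts minimally on $\PML(S)$. Every non-empty open subset of $\PML(S)$ contains measured laminations with uncountably many different minimal supports, all of whose complementary regions are ideal triangles or once-punctured monogons. If $\eta_n\to\eta$ in $\PML(S)$, every limit of laminations containing the supports of the $\eta_n$ contains the support of $\eta$.
\end{theorem}

A \emph{spiral} is a non-closed leaf $\delta$ of a finite lamination. It follows an arc with endpoints on one or two \emph{end curves}, and each of its ends turns to the left or to the right. Two spirals following disjoint arcs in the complement of a multicurve cross only if they have ends turning in opposite directions on the same side of a curve, and in that case they do cross.

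Suppose that a multicurve $c$ crosses disjoint curves $\gamma_1,\dots,\gamma_r$, and twist $c$ more and more about them. The limit consists of the $\gamma_i$, the components of $c$ missing them, and spirals following the arcs of $c-\bigcup\gamma_i$. All the ends at $\gamma_i$ turn in the same direction, which is prescribed by the sign of the twist.

\begin{lemma}\label{persist}
Let $\lambda_n\to\lambda$ be laminations containing a fixed curve, with lift $(0,\infty)$. If leaves $\ell_n$ of $\wt\lambda_n$ converge to $(x,\infty)$ with $x\ne0$, then $\ell_n$ ends at $\infty$ for large $n$.
\end{lemma}

\begin{proof}
Let $z\mapsto kz$, $k>1$, be a deck transformation, and assume $x>0$. Write $\ell_n=(x_n,y_n)$ with $x_n\to x$. If $y_n<0$, then $\ell_n$ crosses $(0,\infty)$. If $kx_n<y_n<\infty$, then $\ell_n$ crosses $k\ell_n$.
\end{proof}

Let $X$ be closed of genus $g$. A lamination $\mu$ of $X$ is maximal when its complement consists of $4g-4$ ideal triangles; we call their lifts the \emph{triangles of $\wt\mu$}. Along a convergent sequence of maximal laminations the triangles subconverge to triangles filling up the area of $X$. So the limit is maximal, and each triangle of $\wt\mu$ extends to a continuous family $\Delta(\mu')$, defined for maximal $\mu'$ near $\mu$.

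The following properties are known; compare \cite{Ham}.

\begin{lemma}\label{complete}
The set $\K(X)$ is the closure of the set of laminations which are both minimal and maximal. It lies in the closure of every orbit of the mapping class group in $\GL(X)$. Every support of a measured lamination, and every limit of multicurves, is contained in a complete lamination.
\end{lemma}

\begin{proof}
Let $\K'$ be the closure in question. By Theorem \ref{facts} (IV) and compactness, the last two assertions hold for $\K'$. The last one gives $\K(X)\subset\K'$. The elements of $\K'$ are maximal and are limits of curves, so $\K'=\K(X)$.
\end{proof}

\section{On the action of a homeomorphism of $\GL(S)$}\label{s:homeo}

In this section we prove Theorem \ref{A}. Let $f:\GL(S)\to\GL(S')$ be a homeomorphism for the Thurston topologies. The first lemma is essentially contained in \cite{CPP}.

\begin{lemma}\label{order}
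The maps $f$ and $f^{-1}$ preserve inclusion, compatibility and unions. If $\lambda_n\to\lambda$ and the $f(\lambda_n)$ lie in a compact subset of $S'$, then $f(\lambda_n)\to f(\lambda)$.
\end{lemma}

\begin{proof}
The Thurston closure of $\{\mu\}$ is the set of sublaminations of $\mu$, which gives the first assertion. If $\lambda_n\to\lambda$, the Thurston limits of $(\lambda_n)$ are exactly the sublaminations of $\lambda$. So if a subsequence of $f(\lambda_n)$ converges to $\kappa$, then $f$ maps the sublaminations of $\lambda$ onto those of $\kappa$, and $\kappa=f(\lambda)$.
\end{proof}

\begin{lemma}\label{curves}
If $\xi(S)\ge2$, there is a homeomorphism $h:S\to S'$ such that $f=h_*$ on curves.
\end{lemma}

\begin{proof}
A surface has finite type if and only if it has a maximal lamination. So $S$ and $S'$ are both of finite type or both of infinite type.

In finite type, $f$ is a homeomorphism for $d_H$ by Lemma \ref{order}. The curves are the minimal laminations which are isolated points, so $f$ induces an isomorphism of curve complexes. A curve $\gamma$ is non-separating if and only if it is the only proper sublamination of some limit of curves. Indeed, for non-separating $\gamma$ we twist a curve which crosses it once. For separating $\gamma$, a limit of curves strictly containing $\gamma$ has leaves on both sides of it. Thus $f$ and $f^{-1}$ preserve separating curves.

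By \cite{Iva,Kor,Luo}, in complexity at least two the curve complex determines the surface, apart from the pairs $(S_{1,2},S_{0,5})$ and $(S_{2,0},S_{0,6})$, and its automorphisms which preserve separating curves are induced by homeomorphisms. The two pairs are ruled out here because every curve of a sphere separates.

In infinite type, a minimal lamination $\lambda$ fails to be a curve if and only if some minimal $\beta\ne\lambda$ is compatible with every minimal lamination compatible with $\lambda$. Indeed, if $\lambda$ is not a curve, we take for $\beta$ a boundary curve of the subsurface it fills. If $\lambda$ is a curve, any other minimal lamination crosses $\lambda$ or a curve disjoint from $\lambda$. So $f$ again induces an isomorphism of curve complexes. In infinite type every such isomorphism is induced by a homeomorphism \cite{BDR,HMV1}.
\end{proof}

When $S$ is $S_{1,2}$ or $S_{2,0}$, we write $\iota$ for the map induced by the hyperelliptic involution.

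\begin{proposition}\label{trivial}
Assume that $S'=S$, that $\xi(S)\ge2$ and that $f$ fixes every curve. Then $f$ is the identity, or $S$ is $S_{1,2}$ or $S_{2,0}$ and $f=\iota$.
\end{proposition}

\begin{proof}
If $S$ has infinite type, exhaust it by subsurfaces $Z$ of finite area with geodesic boundary, whose complementary components have infinite type. A lamination lies in $Z$ if and only if it is compatible with all curves disjoint from the interior of $Z$. So $f$ preserves this property. By Lemma \ref{order}, $f$ is $d_H$-continuous in all cases. In particular it fixes every limit of multicurves.

The closures of spirals are the finite laminations which are neither curves nor unions of proper sublaminations. Hence $f$ permutes the spirals and preserves their end curves. As finite laminations are dense, it suffices to determine this permutation.

A spiral $\delta$ lies in a unique open pair of pants $P$ bounded by curves and cusps. The curves compatible with $\overline\delta$ are those which do not cross $\partial P$, and they determine the multicurve $\partial P$. So $f(\delta)$ lies in $P$ or in a \emph{twin} of $P$, that is, another pair of pants with the same boundary curves. Twins occur only in $S_{1,2}$ and $S_{2,0}$, where $\iota$ exchanges them. We call $P$ \emph{embedded} if its sides lie on distinct curves. Otherwise $P=E-\gamma$, where $E$ is an open one-holed torus bounded by a curve $\beta$, and $P$ has no twin.

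\claim{1}{If $P$ is embedded, or if $P=E-\gamma$ and $\delta$ has an end on $\beta$, then $f(\delta)$ and $\delta$ turn in the same direction at each end curve.}
Extend $\partial P$ to a pants decomposition. Take a multicurve which crosses each end curve of $\delta$ twice and misses the other pants curves. One of its arcs is the arc followed by $\delta$. Twisting, we get a limit of multicurves which contains $\delta$ and in which all the ends at a given curve turn in the same direction. This limit is fixed by $f$, so it contains $f(\delta)$. This proves Claim 1.

\smallskip
In an embedded pair of pants, a spiral is determined by its end curves and directions. So in that case $f(\delta)=\delta$, or else $P$ has a twin and $f(\delta)=\iota(\delta)$.

Now let $P=E-\gamma$. Together with a pair of pants on the other side of $\beta$, it forms a four-holed sphere. A curve $\beta'$ of this sphere which crosses $\beta$ twice cuts it into two embedded pairs of pants $Q_+,Q_-$, one on each side of $\gamma$.

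\claim{2}{If $f$ fixes the spirals of $Q_+$ and $Q_-$, it fixes those of $P$.}
An end at $\gamma$ has one of four \emph{types}, given by a side and a direction. For each type $\tau$, let $\eta_\tau$ be the spiral of $Q_\pm$ with two ends of type $\tau$. It meets $P$ in two rays going from $\beta$ to $\gamma$. A spiral of $P$ with both ends on $\gamma$ is compatible with $\eta_\tau$ exactly when it has an end of type $\tau$. Such a spiral is determined by the types of its ends, so it is fixed.

A spiral of $P$ joining $\beta$ to $\gamma$ is compatible with exactly one of the four spirals of $P$ having two ends of the same type at $\gamma$. So $f$ preserves its type at $\gamma$, and it is fixed by Claim 1. The spirals with both ends on $\beta$ are fixed by Claim 1 as well. This proves Claim 2.

\smallskip
The proposition follows, unless $S$ is $S_{1,2}$ or $S_{2,0}$. In these two cases, say that a pants decomposition has sign $+$ if $f$ fixes all the spirals in its pairs of pants, and sign $-$ if $f$ agrees with $\iota$ on them. The two possibilities exclude each other.

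A decomposition into twins $P,P'$ has a sign. Indeed, the two spirals of $P$ joining a given side to itself cross each other, and every spiral of $P$ crosses one of them. So $f$ sends all the spirals of $P$ into the same pair of pants, and those of $P'$ into the other one.

Any other decomposition contains a separating curve $\beta$. Replacing $\beta$ by $\beta'$ as above gives a decomposition into twins. By Claim 2, applied to $f$ or to $\iota f$, the first decomposition has the sign of the second. (Both $f$ and $\iota$ fix the spirals of a twice-punctured disc.) Two decompositions into twins which differ by an elementary move are obtained in this way from a common one, because every Farey triangle of the relevant four-holed sphere contains a separating curve. Thus elementary moves in four-holed spheres preserve the sign.

\claim{3}{Elementary moves in a one-holed torus $E$ preserve the sign.}
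A lamination in $E$ has a single minimal sublamination, hence a slope in $\RR P^1$. The slope is continuous by Theorem \ref{facts} (IV). Let $z\mapsto kz$ be the deck transformation of $\partial E$, and let $\mathcal M$ be the compact set of laminations in $E$ whose lift has a leaf $(x,kx)$ facing the axis. The involution of $E$ turns $\partial E$ by a half, and takes this leaf to one which crosses it. So $\iota$ fixes no element of $\mathcal M$.

On the elements of $\mathcal M$ of a given rational slope, $f$ is the identity or $\iota$, according to the sign. An irrational lamination $\nu\subset E$ is fixed by $f$, and $E-\nu$ is a crown with two spikes. Exactly two laminations other than $\nu$ are compatible with $\partial E$ and have $\nu$ as their only minimal sublamination. They belong to $\mathcal M$ and $\iota$ exchanges them, so $f$ acts on them as the identity or as $\iota$.

Hence the sets $\{f=\mathrm{id}\}$ and $\{f=\iota\}$ in $\mathcal M$ project to disjoint closed sets which cover $\RR P^1$. One of them is empty. This proves Claim 3.

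\smallskip
Elementary moves connect all pants decompositions \cite{HT}, so the sign is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $\xi(S)\geq 2$, existence follows from Lemma \ref{curves} and Proposition \ref{trivial}. A mapping class fixing all curves is trivial or is the hyperelliptic involution of $S_{1,2}$ or $S_{2,0}$ (see \cite{Luo,HMV2}). The latter moves some spirals, so we have uniqueness.

If $\xi(S)=1$, every lamination has a slope, and only finitely many have a given irrational slope. Take a pseudo-Anosov class $\phi$. Its fixed slopes cut $\RR P^1$ into two closed arcs. After passing to a power, $\phi$ preserves each arc and fixes each lamination having one of these two slopes. The preimage of each arc is $d_H$-compact and contains the sublaminations of its elements, so it is Thurston closed. The map equal to $\phi_*$ on one preimage and to the identity on the other is therefore a Thurston homeomorphism. It does not act projectively on slopes, so no mapping class induces it.
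\end{proof}

\section{On the action of a distance-preserving map}\label{s:isom}

In this section and the next, $X=\HH/\Gamma$ and $Y=\HH/\Gamma'$ are closed, of genera $g\ge g'$. The set $U\subset\K(X)$ is open and non-empty, and $f:U\to\GL(Y)$ preserves distances.

\begin{lemma}\label{zariski}
Let $\Delta(\mu)$ be a continuous family of triangles over a non-empty open subset of $\K(X)$, with vertices in $\RR$. The triples of vertices form a Zariski dense subset of $\RR^3$.
\end{lemma}

\begin{proof}
Decompose $X$ into embedded pairs of pants, and take a multicurve $c$ crossing each pants curve twice. Twisting about all the pants curves gives a finite complete lamination $\mu$, each of whose triangles has its spikes on three distinct curves. Call such laminations \emph{standard}. They are dense in $\K(X)$ by Lemma \ref{complete}.

Let $\mu$ be standard, and let $\gamma$ be the curve at one vertex of $\Delta(\mu)$. Twist $c$ infinitely about the other pants curves and $n$ times about $\gamma$, and extend the result to a complete lamination $\mu_n$. Since $\mu$ is maximal, $\mu_n\to\mu$. By Lemma \ref{persist}, the other two vertices of $\Delta(\mu_n)$ are eventually those of $\Delta(\mu)$. The chosen vertex differs from its limit, because $\mu_n$ crosses $\gamma$. So it takes infinitely many values.

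Suppose that a non-zero polynomial vanishes on the triples over some non-empty open subset. Choose the subset and the polynomial so that the degree is least. By the above, the partial derivatives vanish at the standard laminations of this subset, hence on all of it. So they are zero and the polynomial is constant, a contradiction.
\end{proof}

Let $m_1,m_2$ be disjoint geodesics of $\HH$. The points equidistant from them form a geodesic $(c,v)$, their \emph{bisector}. If $\ell=(a,b)$ crosses the bisector at $x$, we put
\[\Phi(\ell;m_1,m_2)=\sinh^2 d(x,m_1).\]
We regard $\ell$ as the point $(1:a+b:ab)$ of the projective plane. Then $L_z=(a-z)(b-z)$ is a linear form, and the lines $L_z=0$ are tangent to the conic $a=b$.

In the coordinate $(z-c)/(z-v)$ we have $x=iy$ with $y^2=-L_c/L_v$, and the $m_j$ become $\pm(r_1,r_2)$ with $0<r_1<r_2\le\infty$. Here we take $v$ to be the common endpoint of $m_1,m_2$ when there is one. We have $\sinh d(x,m_1)=(y^2+r_1r_2)/((r_2-r_1)y)$, which means $r_1/y$ if $r_2=\infty$. Hence
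\begin{align}
\Phi&=s\,L_v/L_c &&\text{if $m_1,m_2$ are asymptotic,}\label{asym}\\
\Phi&=s\,(L_c-r_1r_2L_v)^2/(L_cL_v) &&\text{otherwise,}\label{ultra}
\end{align}
where $s\ne0$ does not depend on $\ell$. Both fractions are in lowest terms. In (\ref{asym}) we have $s=-r_1^2$, so the rational function $\Phi$ determines the pair $\{m_1,m_2\}$.

\begin{lemma}\label{formula}
Let $\lambda,\mu$ be laminations of a closed surface, and let $\rho=\rho(\lambda,\mu)>0$ be attained at $x\in\wt\lambda$. Let $R$ be the complementary region of $\wt\mu$ containing $x$. Then one of the following holds.
\begin{enumerate}
\item[(i)] $\sinh^2\rho=\Phi(\ell;m_1,m_2)$, where $\ell$ is a boundary leaf of $\wt\lambda$ and $m_1,m_2$ are sides of $R$.
\item[(ii)] The circle of centre $x$ and radius $\rho$ is tangent to three sides of $R$, or has as a diameter the common perpendicular of two sides.
\end{enumerate}
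\end{lemma}

\begin{proof}
Along a geodesic, the hyperbolic sine $u$ of the distance to another geodesic satisfies $u''=u$ where it is positive, so it has no positive local maximum. Therefore at least two sides $m_1,m_2$ of $R$ are at distance $\rho$ from $x$. If (ii) fails there are exactly two, and $d(\cdot,\wt\mu)$ increases strictly when we leave $x$ along their bisector in one of the two directions. So $\wt\lambda$ misses an open segment of the bisector ending at $x$, and the leaf through $x$ is a boundary leaf crossing the bisector.
\end{proof}

\begin{proposition}\label{local}
Any two non-empty open subsets of $U$ contain, in one order or the other, non-empty open sets $A$ and $B$ with the following property. There are an isometry $G$ of $\HH$ and a continuous family of triangles $\Delta(\mu)$, $\mu\in B$, such that:
\begin{enumerate}
\item for $\lambda\in A$, $G$ takes some leaf of $\wt\lambda$ to a leaf of $\wt{f(\lambda)}$;
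\item for $\mu\in B$, $G$ takes two sides of $\Delta(\mu)$ to leaves of $\wt{f(\mu)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
For complete $\lambda,\mu$, case (ii) of Lemma \ref{formula} requires $\wt\lambda$ to contain the centre of a triangle of $\wt\mu$. This closed condition holds on a nowhere dense set of pairs. Otherwise it would hold for one finite $\lambda$ and an open set of $\mu$. By Baire's theorem, a single leaf of $\wt\lambda$ would contain the centres of a family of triangles over an open set. This is a non-trivial algebraic condition on the vertices, contrary to Lemma \ref{zariski}. We discard these pairs and the reversed ones.

Fix a countable dense subset of $\HH$, and let $\sigma$ be an oriented segment joining two of its points. The laminations whose lift misses the origin of $\sigma$ and crosses its interior form an open set, on which the first leaf met by $\sigma$ varies continuously. Every boundary leaf is obtained in this way, and the sides of one region are obtained from segments with a common origin. So, on $X$ and on $Y$, the pairs of distinct laminations are covered by countably many locally closed sets, on each of which $d_H$ is given by a single formula of Lemma \ref{formula} with continuously varying leaves.

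By Baire's theorem we find $A$ and $B$ such that single formulas give $d_H(\lambda,\mu)$ and $d_H(f(\lambda),f(\mu))$ on $A\times B$. We name the two sets so that
\[\sinh^2 d_H(\lambda,\mu)=\Phi(\ell(\lambda);m_1(\mu),m_2(\mu))=s\,L_v/L_c.\]
Here $\ell(\lambda)=(a,b)$ is a side of a triangle of $\wt\lambda$, and $m_1(\mu),m_2(\mu)$ are sides of a triangle $\Delta(\mu)$. After shrinking the sets and choosing coordinates, all endpoints involved are finite. By Lemma \ref{zariski}, the pairs $(a,b)$ are Zariski dense over every non-empty open subset of $A$. The same holds for $(s,c,v)$ over $B$, since this triple is a locally injective rational function of the vertices of $\Delta(\mu)$.

In particular the distance depends on both $\lambda$ and $\mu$, so the formula on $Y$ is not of type (ii).

\claim{1}{The formula on $Y$ is $\Phi(\ell'(\lambda);m_1'(\mu),m_2'(\mu))$, where $\ell'(\lambda)$ is a leaf of $\wt{f(\lambda)}$ and the $m_j'(\mu)$ are leaves of $\wt{f(\mu)}$.}
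Otherwise, for each $\lambda$, the function $\mu\mapsto sL_v/L_c$ is a rational function of the two endpoints of one leaf $\ell'(\mu)$. Any three of these functions then satisfy a polynomial relation, which by Zariski density holds identically in $(s,c,v)$. Now the logarithmic derivatives of $sL_v/L_c$ with respect to $s,c,v$ are
\[\frac1s,\qquad \frac1{a-c}+\frac1{b-c},\qquad \frac1{v-a}+\frac1{v-b}.\]
For fixed $(s,c,v)$, these are linearly independent functions of $(a,b)$. So three suitable elements of $A$ give three functions with non-zero Jacobian. This contradiction proves Claim 1.

\smallskip
Write $R_\mu$ for the rational function $\Phi(\,\cdot\,;m_1'(\mu),m_2'(\mu))$. We have
\begin{equation}\label{FE}
s\,(L_v/L_c)(\ell(\lambda))=R_\mu(\ell'(\lambda))\qquad\text{on }A\times B.
\end{equation}
The function $L_v/L_c$ is the projection of the plane from the point $(c,v)$. Projections from two distinct points generate the field of rational functions. Using (\ref{FE}) for two values of $\mu$ and shrinking $A$, we obtain a real rational map $\Theta$ of the plane such that $\ell(\lambda)=\Theta(\ell'(\lambda))$. As the $\ell(\lambda)$ are Zariski dense, $\Theta$ is dominant and the $\ell'(\lambda)$ are Zariski dense.

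Represent $\Theta$ by three forms of degree $n$ without common factor, and put $Q_z=L_z\circ\Theta$. By (\ref{FE}), we have an identity of rational functions
\[s\,Q_v/Q_c=R_\mu.\]
A common factor of $Q_c$ and $Q_v$ defines a complex curve which $\Theta$ contracts to the point $(c,v)$. A dominant rational map contracts only finitely many curves. So, after shrinking $B$, the left side is in lowest terms, and $n\le2$.

If $n=2$, then $R_\mu$ has the form (\ref{ultra}) for all $\mu$. So the quadratic form $Q_v$ has rank one for infinitely many $v$. The minors of $Q_z$ are polynomials in $z$, hence every $Q_z$ has rank at most one. But (\ref{ultra}) shows that $Q_c$ has rank two.

Therefore $n=1$, and $R_\mu$ has the form (\ref{asym}). The projective transformation $\Theta$ takes infinitely many tangents of the conic $a=b$ to tangents, so it preserves this conic. It is then induced by a real M\"obius map, that is, by an isometry $G^{-1}$ of $\HH$. We get $\ell'(\lambda)=G\ell(\lambda)$ and $R_\mu=\Phi(\,\cdot\,;Gm_1(\mu),Gm_2(\mu))$. The last identity gives $\{m_1'(\mu),m_2'(\mu)\}=\{Gm_1(\mu),Gm_2(\mu)\}$.
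\end{proof}

\section{Proof of Theorem \ref{B}}\label{s:B}

We keep $B$, $\Delta(\mu)$ and $G$ from Proposition \ref{local}, and we conjugate $\Gamma'$ so that $G$ is the identity. Thus, for $\mu\in B$,
\begin{equation}\label{share}
\text{each vertex of $\Delta(\mu)$ is the end of a side which is a leaf of $\wt{f(\mu)}$.}
\end{equation}
Our aim is to show that $\Gamma=\Gamma'$. The first lemma recognizes fixed points of $\Gamma'$.

\begin{lemma}\label{periodic}
Let $(x_n,y_n)$ be geodesics which project to simple geodesics of $Y$. Assume that $x_n$ is bounded and that $k^{-n}y_n\to c\in\RR-\{0\}$, where $k>1$. Then $\infty$ is fixed by a non-trivial element of $\Gamma'$ whose multiplier is a rational power of $k$.
\end{lemma}

\begin{proof}
Let $\pi:\HH\to Y$ be the projection. A limit $(x,\infty)$ of the given geodesics has simple image. So the image of the ray $\{it:t\ge1\}$ accumulates on a minimal lamination $\nu$. Let $\Omega$ be the set of limit points of the coverings $z\mapsto\pi(k^nz)$. For $\pi'\in\Omega$, the geodesic $\pi'(0,\infty)$ is a leaf of $\nu$. Every leaf occurs, because the ray stays at bounded distance from the points $ik^n$.

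The geodesic $\pi'(0,c)$ is simple, being a limit of simple geodesics. It is asymptotic to a leaf of $\nu$, so its closure is a lamination containing $\nu$, and it does not cross $\nu$. Suppose that $\nu$ is not a curve, and choose $\pi'$ so that $\pi'(0,\infty)$ is isolated on neither side. The leaves of $\pi'^{-1}(\nu)$ which approach $(0,\infty)$ from the side of $c$ must then end at $0$. This contradicts Theorem \ref{facts} (II).

So $\nu$ is a curve, and $\infty$ is an endpoint of one of its lifts. Suppose that its length is not a rational multiple of $\log k$. Then $\Omega$ is invariant under precomposition with all the maps $z\mapsto tz$, $t>0$. Hence all the geodesics $\pi'(0,tc)$ are simple, contrary to Theorem \ref{facts} (III).
\end{proof}

Let $\alpha$ be a non-separating curve of $X$. We use the same letter for a primitive element of $\Gamma$ representing it. We say that a triangle of a maximal lamination \emph{wraps around} $\alpha\in\Gamma$ if, in suitable coordinates, $\langle\alpha\rangle$ is generated by $z\mapsto kz$ with $k>1$, and the vertices are $\infty,x,kx$ with $x>0$. These coordinates may reverse the orientation. We need two kinds of laminations containing $\alpha$.

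\smallskip
$\bullet$ Let $\nu\subset X-\alpha$ be a minimal lamination of the kind given by Theorem \ref{facts} (IV). Each side of $\alpha$ lies in a crown with one spike. Join each of the two spikes to $\alpha$ by a leaf, both turning in the same direction. We call the resulting maximal lamination $\hat\nu\supset\nu\cup\alpha$ \emph{special}. Two of its complementary regions lift to wrapping triangles.

$\bullet$ Put $N=6g-6$. Cut $X-\alpha$ into hexagons by $N$ disjoint arcs having $N$ endpoints on each side of $\alpha$. The union of $\alpha$ and of the spirals following these arcs, with all ends turning in the same direction, is called \emph{balanced}. The arcs close up to a multicurve, and twisting it shows that a balanced lamination is complete.

\smallskip
Such systems of arcs exist, and one may require an arc to join the two sides of $\alpha$. Indeed, $X-\alpha$ is topologically an ideal $(4g-2)$-gon with opposite sides glued. The half-turn exchanges the two punctures, and we take a triangulation of the polygon invariant under it.

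\begin{lemma}\label{approx}
Let $\hat\nu$ be special, with a wrapping triangle of vertices $\infty,x,kx$, and let $(0,p)$, $p<0$, be a leaf of its lift.
\begin{enumerate}
\item $\hat\nu$ is a limit of balanced laminations containing $\alpha$. In particular it is complete.
\item There are complete laminations $\kappa_n\to\hat\nu$ such that $\wt\kappa_n$ has a triangle with vertices $k^np,x,kx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a balanced lamination $\mu$ turning in the same direction as $\hat\nu$, with a spiral $\delta$ joining the two sides of $\alpha$. Close up the arc of $\delta$ to a curve $c$ crossing $\alpha$ once, and let $\beta$ bound the one-holed torus filled by $\alpha$ and $c$. Choose mapping classes $\psi_n$ supported in $X-\alpha$ such that $\psi_n\beta$ converges in $\PML(X-\alpha)$ to a measure on $\nu$. No limit of laminations compatible with $\psi_n\beta$ crosses $\nu$.

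A limit of $\psi_n\overline\delta$ has leaves spiraling onto both sides of $\alpha$ in the given direction. As they do not cross $\nu$, they are the two isolated leaves of $\hat\nu$, whose closure is $\hat\nu$. By maximality $\psi_n\mu\to\hat\nu$, which proves (1).

Apply to $\psi_nc$ a power of the Dehn twist about $\alpha$, so that it crosses $\alpha$ at an angle bounded away from zero. A limit of these curves has a leaf crossing $\alpha$ and not crossing $\nu$. This leaf joins the two spikes, so the limit contains $\nu$. Extend the limit to a complete lamination $\kappa$. It triangulates the annulus formed by the two crowns, using two leaves which cross $\alpha$. So the triangle of $\wt\kappa$ which rests on $(x,kx)$ and meets the axis has its third vertex at some $k^jp$. Twisting about $\alpha$ changes $j$ at will, and the twisted laminations converge to $\hat\nu$ as $j\to+\infty$.
\end{proof}

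\begin{proposition}\label{element}
Let $\hat\nu\in B$ be special, and assume that $\Delta(\hat\nu)$ wraps around $\alpha\in\Gamma$. Then $\alpha\in\Gamma'$ and $g-1<2(g'-1)$.
\end{proposition}

\begin{proof}
We use the coordinates of Lemma \ref{approx}, and we may assume $\alpha(z)=kz$.

\claim{1}{A non-trivial power of $\alpha$ belongs to $\Gamma'$.}
By (\ref{share}) and Lemma \ref{approx} (2), for large $n$ there is $x_n\in\{x,kx\}$ such that $(x_n,k^np)$ has simple image in $Y$. By Lemma \ref{periodic}, $\Gamma'$ contains an element $\alpha'(z)=e+K(z-e)$ with $K=k^j$, $j\geq1$. We must show that $e=0$.

The geodesics $\alpha'^{-n}(x_{jn},K^np)$ also have simple images. Their first endpoints tend to $e$, and their second endpoints are $e+p-eK^{-n}$. If $e\ne0$, Lemma \ref{periodic} applies to them in the coordinate $-1/(z-e-p)$. So $e+p$ is a fixed point of a non-trivial element of $\Gamma'$.

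Now vary $\nu$, keeping a measure on it close in $\PML(X-\alpha)$ to a measure on the original one. By Theorem \ref{facts} (IV), $\hat\nu$ varies little. So it stays in $B$, and $\Delta(\hat\nu)$ keeps the vertex $\infty$ by Lemma \ref{persist}. The point $e$ does not change, being the other fixed point of the stabilizer of $\infty$ in $\Gamma'$. But $p$ determines $\nu$, so it takes uncountably many values. Since $\Gamma'$ is countable, $e=0$. This proves Claim 1.

\claim{2}{Let $\mu\in B$ be balanced, with closed leaf $\alpha$. Assume that $\Delta(\mu)$ has the vertex $\infty$ and lies on the positive side of the axis. Then every leaf $(0,q)$, $q<0$, of $\wt\mu$ is a leaf of $\wt{f(\mu)}$.}
Take two parallel copies of each arc defining $\mu$. The ways of joining their endpoints across $\alpha$ give multicurves $c_t$, $t\in\mathbb Z$, where increasing $t$ by one shifts the matching by one place. We choose the sign so that $c_t\to\mu$ as $t\to+\infty$. Increasing $t$ by $2N$ performs a Dehn twist.

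In the universal cover, the spike of $\Delta(\mu)$ at $\infty$ corresponds to the gap between two consecutive strands arriving at the axis of $\alpha$. As $t$ varies, these strands are continued on the other side by every pair of consecutive strands. Fix $t$ so that they are continued by the two copies of the arc followed by $(0,q)$. The corresponding two leaves of $\wt c_{t+2Nn}$ converge to the two sides of the spike. Their endpoints $y_n,y_n'$ on the negative side satisfy $k^{-n}y_n\to q$ and $k^{-n}y_n'\to q$.

Extend $c_{t+2Nn}$ to a complete lamination $\mu_n$. Then $\mu_n\to\mu$, and $\Delta(\mu_n)$ lies between the two leaves for large $n$. So its vertex $v_n$ near $\infty$ lies between $y_n$ and $y_n'$, and $k^{-n}v_n\to q$. By (\ref{share}), $\wt{f(\mu_n)}$ has a leaf $(u_n,v_n)$ with $u_n$ bounded. For the infinitely many $n$ with $\alpha^n\in\Gamma'$, it also has the leaf $(k^{-n}u_n,k^{-n}v_n)$. These leaves converge to $(0,q)$, and $f(\mu_n)\to f(\mu)$. This proves Claim 2.

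\smallskip
By Claim 1, $\alpha$ and the stabilizer of $(0,\infty)$ in $\Gamma'$ together generate a cyclic group, with generator $z\mapsto\omega z$, $\omega>1$. The stabilizer is generated by $z\mapsto\omega^rz$ for some $r\ge1$.

By Lemmas \ref{approx} (1) and \ref{persist}, Claim 2 applies to balanced laminations $\mu$ arbitrarily close to $\hat\nu$. The leaves $(0,q)$, $q<0$, of $\wt\mu$ form $N$ orbits under $\alpha$, whereas for $\hat\nu$ they form a single orbit. So the $N$ orbits have representatives $(0,q_1),\dots,(0,q_N)$ with the $q_i$ distinct and as close to $p$ as we wish. We choose $\mu$ so that $q_i/q_j<\omega$ for all $i,j$.

By Claim 2 and $\Gamma'$-invariance, all the geodesics $(0,\omega^nq_i)$ are leaves of $\wt{f(\mu)}$. They project to $rN$ distinct half-leaves spiraling onto one side of a closed leaf. By (\ref{share}), at least one half-leaf spirals onto the other side. In a maximal lamination containing $f(\mu)$, each such half-leaf is followed by a spike, and there are $12g'-12$ spikes. Hence
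\[rN+1\le 12g'-12\le 2N.\]
This gives $g-1<2(g'-1)$ and $r=1$. The latter means that $\alpha\in\Gamma'$.
\end{proof}

We now show that Proposition \ref{element} applies to a generating set of $\Gamma$. The group $\mathrm{Aut}(\Gamma)$ acts on $\partial\HH$ through lifts of homeomorphisms of $X$. This action takes wrapping triangles to wrapping triangles, and special laminations to special ones.

The next construction is topological, so we may picture $X$ as a regular $4g$-gon with opposite sides glued. The segments joining midpoints of opposite sides give non-separating curves $\alpha_0,\dots,\alpha_{2g-1}$. They meet only at the centre, their complement is a disc, and they generate $\Gamma$. Let $z_i$, $i\in\mathbb Z/4g\mathbb Z$, be the endpoints of their axes in cyclic order, so that $\alpha_i$ has axis $(z_i,z_{i+2g})$. Let $J_i$ be the open arc from $z_i$ to $z_{i+1}$.

\begin{lemma}\label{sector}
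Let $\Delta$ be a wrapping triangle, and let $J_j$ have neither $z_i$ nor $z_{i+2g}$ as an endpoint. Then some automorphism of $\Gamma$ takes $\Delta$ to a triangle which wraps around the generator with axis $(z_i,z_{i+2g})$ and has the following vertices: $z_i$, a point of $J_j$, and a point of the arc adjacent to $z_{i+2g}$ on the same side of this axis as $J_j$.
\end{lemma}

\begin{proof}
Homeomorphisms of $X$ act transitively on non-separating curves equipped with an orientation and a side. So we may assume that $z_i=\infty$ and $z_{i+2g}=0$, that the generator is $\alpha(z)=kz$, that $J_j\subset\RR_+$, and that $\Delta$ has vertices $\infty,x,x/k$ with $x>0$.

The other $2g-1$ generators define arcs of $X-\alpha$ joining the two sides of $\alpha$. These arcs have the same cyclic order at both sides, and their complement is a disc. Hence a homeomorphism $\psi$ of $X$ preserving $\alpha$ and its sides takes each arc to the next one.

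The lifts of these arcs which leave $(0,\infty)$ on the positive side end on distinct lifts of $\alpha$. These lifts cut off disjoint open intervals $I_n\subset\RR_+$, $n\in\mathbb Z$, in increasing order, with $I_{n+2g-1}=kI_n$. We number them so that $I_1,\dots,I_{2g-1}$ contain the positive endpoints $y_1<\dots<y_{2g-1}$ of the other axes. A lift of $\psi$ commutes with $\alpha$ and takes $I_n$ to $I_{n+1}$.

The arc $J_j$ is bounded by $y_n$ and $y_{n+1}$ for some $1\le n\le2g-2$. The point $x$ lies in none of the intervals, since $(x,\infty)$ crosses no lift of $\alpha$. After applying a power of $\psi$, it lies between $I_n$ and $I_{n+1}$. Then $x\in J_j$ and $0<x/k<y_1$.
\end{proof}

\begin{proposition}\label{generate}
The elements $\alpha$ to which Proposition \ref{element} applies generate $\Gamma$.
\end{proposition}

\begin{proof}
There is a pseudo-Anosov class $\phi$ whose attracting and repelling laminations $\mu^\pm$ are maximal \cite{MS}. By Lemma \ref{complete}, we may conjugate it so that $\mu^+\in B$. A power of $\phi$ has a lift fixing the vertices of $\Delta^+=\Delta(\mu^+)$, and we denote this lift by $\phi$ again. It has exactly six fixed points on $\partial\HH$. They are alternately attracting and repelling, and the repelling ones are the vertices of a triangle $\Delta^-$ of $\wt\mu^-$ (see \cite{CB}). Call two ideal triangles \emph{linked} if their six vertices alternate. If $\Delta$ is linked with $\Delta^-$, then $\phi^n\Delta\to\Delta^+$.

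Cut $X$ along a multicurve into $g-1$ four-holed spheres. The dual graph is four-valent, so it has no separating edge, and the curves are non-separating. Add an irrational lamination in each sphere, and extend the union to a complete lamination. Before the extension, all complementary regions are crowns with one spike. So all the triangles of this complete lamination are wrapping triangles. It is a limit of images of $\mu^-$, by Lemma \ref{complete}. Therefore the closure of the $\mathrm{Aut}(\Gamma)$-orbit of $\Delta^-$ contains a wrapping triangle. By Lemma \ref{sector}, this closure contains a triangle $\Delta_*$ with vertices at, or in,
\[z_0,\quad J_1,\quad J_{2g-1}.\]

The same lemma gives special laminations $\hat\nu_i$ with triangles $\Delta_i$ wrapping around $\alpha_i$, whose vertices are placed as follows:
\[\Delta_0:\ z_{2g},\,J_2,\,J_0;\qquad \Delta_1:\ z_1,\,J_2,\,J_{2g};\qquad \Delta_i:\ z_i,\,J_0,\,J_{i+2g}\quad(2\le i\le2g-1).\]
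Each $\Delta_i$ is linked with $\Delta_*$, and being linked is an open condition. So there is $\theta\in\mathrm{Aut}(\Gamma)$ such that every $\theta\Delta_i$ is linked with $\Delta^-$.

Then $\phi^n\theta\Delta_i\to\Delta^+$. Also $\phi^n\theta\hat\nu_i\to\mu^+$, since the closed leaves converge projectively to the measure on $\mu^+$. For large $n$ it follows that $\phi^n\theta\hat\nu_i\in B$ and $\Delta(\phi^n\theta\hat\nu_i)=\phi^n\theta\Delta_i$ for all $i$. Hence Proposition \ref{element} applies to the generators $\phi^n\theta(\alpha_i)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Propositions \ref{element} and \ref{generate}, $\Gamma$ is a subgroup of $\Gamma'$, of index $(g-1)/(g'-1)<2$. So the isometry $G$ of Proposition \ref{local} descends to an isometry $h:X\to Y$. If $\lambda\in A\cup B$ is minimal and maximal, then $f(\lambda)$ contains a leaf of $h(\lambda)$, and therefore equals $h(\lambda)$. By density, $f=h_*$ on $A\cup B$.

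To pass to all of $U$, we check that an isometry $u$ of $X$ fixing pointwise a non-empty open set $V\subset\K(X)$ fixes all of $\K(X)$. The stabilizer of a finite filling set of curves is finite. So there is a finite set $F$ of non-separating curves such that an extended mapping class fixing each of them fixes every non-separating curve. Take a pseudo-Anosov class $\phi$ with attracting lamination in $V$. Each curve of $F$ is the only closed leaf of a balanced lamination, whose image under $\phi^n$ lies in $V$ for large $n$. So $\phi^{-n}u\phi^n$ fixes the curves of $F$. Hence $u$ fixes all non-separating curves, and by Lemma \ref{complete} it fixes $\K(X)$ pointwise.

Now apply Proposition \ref{local} and the first paragraph to the pair formed by $B$ and an arbitrary non-empty open set $V\subset U$. We get an isometry $h'$ with $f=h'_*$ on non-empty open subsets of both sets. By the second paragraph $h'_*=h_*$ on $\K(X)$. So $f=h_*$ on a dense subset of $U$, hence on $U$.

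This is the second assertion of the theorem. For a bijective isometry, we apply it to $f$ or to $f^{-1}$ to see that the genera are equal, and then to $f$ with $U=\K(X)$.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{s:C}

The hypothesis means that $g\ge3$, or $g=2$ and $p\ge1$, or $g=1$ and $p\ge3$, or $g=0$ and $p\ge5$. In each case $S$ contains a pair of pants $P$ bounded by $b\in\{2,3\}$ separating curves $\gamma_1,\dots,\gamma_b$ and $3-b$ cusps. Let $S_i$ be the subsurface cut off by $\gamma_i$. In this section $P$ and the $S_i$ include their boundaries.

We give the $\gamma_i$ lengths between $\varepsilon$ and $2\varepsilon$, with $\varepsilon$ small, and put $W=\log(1/\varepsilon)$. The terms $O(1)$ below are bounded by universal constants. The standard half-collars of $\gamma_i$ have width $W+O(1)$ (see \cite{Bus}). A simple geodesic which enters an open half-collar runs through its whole width, and then crosses $\gamma_i$ or spirals onto it. No compact lamination enters a standard cusp neighbourhood. Let $P_0$ be $P$ without its cusp neighbourhood. It consists of $b$ half-collars attached to a \emph{core} of bounded diameter, and every lamination meeting the interior of $P$ meets the core.

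We choose the structures on $S_1,\dots,S_b$ successively, together with numbers $0=D_0\le D_1\le\dots\le D_b$, so that:
\begin{enumerate}
\item[(a)] every lamination contained in $S_i-\gamma_i$ has a point at distance more than $D_{i-1}+3W$ from $\gamma_i$;
\item[(b)] outside the cusp neighbourhoods, $S_i$ lies within distance less than $D_i$ of $\gamma_i$.
\end{enumerate}
For (a), take a pair of pants of $S_i$ adjacent to $\gamma_i$, and make its other boundary curves, if any, short enough. This works because no lamination lies in an open pair of pants. Then (b) is the choice of $D_i$. The construction gives an open set of hyperbolic structures.

Let $\mathcal C$ be the finite set of laminations $\lambda$ with $\partial P\subset\lambda\subset P$. Let $\sigma$ be the reflection of $P$ in its three seams. We define
\[f(\lambda)=\sigma(\lambda)\ \text{ if }\lambda\in\mathcal C,\qquad f(\lambda)=\lambda\ \text{ otherwise.}\]
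Since $\sigma$ reverses the direction of every spiral, $f$ is not the identity. It fixes every curve. On our surfaces a mapping class fixing every curve is trivial, so no homeomorphism induces $f$.

It remains to show that $f$ is an isometry. A shortest path between points of $P$ stays in $P$, as the $\gamma_i$ are short and separating. So $f$ preserves distances within $\mathcal C$. We must prove that
\begin{equation}\label{goal}
d_H(\sigma\lambda,\mu)=d_H(\lambda,\mu)\qquad\text{for }\lambda\in\mathcal C-\{\partial P\}\text{ and }\mu\notin\mathcal C.
\end{equation}
Such a $\lambda$ contains $\partial P$ and meets the core. So every point of $P_0$ is within $W/2+O(1)$ of $\lambda$. With $a=\max_{x\in\mu}d(x,P)$, it follows that
\begin{equation}\label{back}
a\le\rho(\mu,\lambda)\le\max\{a,\ W/2+O(1)\}.
\end{equation}

\smallskip\noindent\textit{Case 1: $\mu\cap P=\partial P$.} Then $d_H(\lambda,\mu)=\max\{a,\rho(\lambda,\partial P)\}$, which is invariant under $\sigma$.

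\smallskip\noindent\textit{Case 2: $\mu$ meets every $\gamma_i$ and the interior of $P$.} Then $\rho(\lambda,\mu)\le W/2+O(1)$. Since $\mu\notin\mathcal C$, it is not contained in $P$, so $a\ge W-O(1)$. Hence $d_H(\lambda,\mu)=a$.

\smallskip\noindent\textit{Case 3: for some $i$, $\mu$ meets $S_i$, misses $\gamma_i$, and is not contained in $S_i$.} By (a), we have $a>3W$. If $\mu$ meets $P$, then $\rho(\lambda,\mu)\le2W+O(1)$. If not, $\mu$ meets $S_j$ and $S_l$ for some $j<l$, and by (a) and (b),
\[\rho(\lambda,\mu)\le D_j+2W+O(1)<D_{l-1}+3W<a.\]
In both situations $d_H(\lambda,\mu)=a$.

\smallskip\noindent\textit{Case 4: none of the above.} Then $\mu$ misses some boundary curve of $P$. Moreover, either $\mu$ lies in one $S_i$, or $\mu$ meets $\gamma_i$ whenever it meets $S_i$. So the set $I$ of indices $j$ with $\mu\cap S_j=\emptyset$ is non-empty.

Let $t$ be the distance from $\mu$ to the core. In the half-collar of $\gamma_j$ with $j\in I$, at distance $s$ from $\gamma_j$, we have $d(\cdot,\mu)=t+W-s+O(1)$. On the rest of $P_0$ we have $d(\cdot,\mu)\le t+W/2+O(1)$. So the maximum of $d(\cdot,\mu)$ on $P_0$ is at least $W-O(1)$, and it is attained at a point $x$ in the half-collar of some $\gamma_j$ with $j\in I$.

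We show that the maximum is also attained at the projection $x_0$ of $x$ to $\gamma_j$. Put $s=d(x,x_0)$. A shortest path from $x_0$ to $\mu$ meets the circle of the half-collar at distance $s$ from $\gamma_j$, in a point $y$. Let $u\le\varepsilon$ be the distance along $\gamma_j$ from $x_0$ to the projection of $y$. In Fermi coordinates, $\cosh d(x_0,y)=\cosh s\cosh u$ and $\cosh d(x,y)=\cosh^2s\cosh u-\sinh^2s$. Hence
\[\cosh d(x_0,y)-\cosh d(x,y)=(\cosh s-1)\bigl(1-(\cosh u-1)\cosh s\bigr).\]
This is non-negative, because $\cosh s=O(1/\varepsilon)$ and $\cosh u-1=O(\varepsilon^2)$. So $d(x,\mu)\le d(x_0,\mu)$.

As $\partial P\subset\lambda\subset P_0$, we conclude that $\rho(\lambda,\mu)=\rho(\partial P,\mu)\ge W-O(1)$. By (\ref{back}), $d_H(\lambda,\mu)=\max\{a,\rho(\partial P,\mu)\}$.

\smallskip
In Cases 2, 3 and 4 the distance does not depend on $\lambda$. This proves (\ref{goal}) and Theorem \ref{C}. \qed

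\end{document}
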